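\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\len}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MCG}{MCG}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Partial periodic quotients through a Fine--Wilf inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R.~Coulon's theorem on partial periodic quotients of groups acting on a hyperbolic space, in both its acylindrical and its general form. The induction carries a Fine--Wilf inequality for loxodromic elements, which passes directly from each group to the next. All the small cancellation theory that we need is proved here, in a graph. In particular, the article contains a proof that free Burnside groups of large odd exponent are infinite.
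\end{abstract}

\tableofcontents

\section{Introduction}

A group has \emph{exponent} $n$ if it satisfies the law $x^n=1$. Burnside's problem asks whether such a group can be both infinite and finitely generated. P.S.~Novikov and S.I.~Adian showed that it can when $n$ is odd and large \cite{NA}. A.Yu.~Ol'shanskii gave a diagrammatic proof \cite{Ol82}. Infinite quotients of finite exponent were later found for every non-elementary hyperbolic group \cite{Ol91,IO}, and T.~Delzant and M.~Gromov recast the odd case in geometric terms \cite{DG}.

R.~Coulon \cite{Cou16} extended this last method to actions that need not be proper. Point stabilizers are then arbitrary groups, so one leaves them intact and imposes the law on the remaining elements. The result is a \emph{partial periodic quotient}. Our purpose is to give a simpler proof of his theorem. We begin with two of the consequences that he drew from it.

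\paragraph{Amalgamated products.} For an action on a Bass--Serre tree, the part left intact consists of the vertex groups.

\begin{theo}\label{amalgam}
Let $G=A_1*_{A_0}A_2$, where $A_1$ and $A_2$ have no involution, and $A_0$ is proper in both and malnormal in $A_1$. For every sufficiently large odd $n$, the groups $A_1$ and $A_2$ embed in a quotient $Q$ of $G$ with the following property. The elements of $Q$ that are not conjugate into $A_1$ or $A_2$ are infinite in number and satisfy $x^n=1$.
\end{theo}

\paragraph{Mapping class groups.} For the action on the curve graph, it consists of the periodic and reducible classes.

\begin{theo}\label{mcg}
Let $\Sigma$ be a compact orientable surface of genus $g$ with $p$ boundary components, where $3g+p>4$. There is an integer $d\geq1$ such that, for every sufficiently large odd $n$, the group $\MCG(\Sigma)$ has a quotient $Q$ with the following properties.
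\begin{enumerate}
\item All non-trivial elements of the kernel are pseudo-Anosov.
\item For $f\in Q$, either $f^{dn}=1$ or $f^d$ is the image of a periodic or reducible class.
\item Infinitely many elements of $Q$ have only pseudo-Anosov preimages.
\end{enumerate}
\end{theo}

\paragraph{The main theorem.} The next statement combines the acylindrical theorem from the introduction of \cite{Cou16} with its general version \cite[Theorem~6.9]{Cou16}. The vocabulary and the invariants $e$, $\nu$, $A$, $r_{\rm inj}$ are recalled in Section~\ref{sec:actions}.

\begin{theo}[Coulon]\label{main}
Let $G$ be a group with a non-elementary isometric action on a hyperbolic length space $X$. Let $N$ be an infinite normal subgroup without involution such that $e(N,X)$ is odd. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the action is acylindrical;
\item[(b)] the action is WPD, $\nu(N,X)$ and $A(N,X)$ are finite, and $r_{\rm inj}(N,X)>0$.
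\end{itemize}
Then for every sufficiently large odd multiple $n$ of $e(N,X)$, there is a subgroup $K\subset N$, normal in $G$, with these properties.
\begin{enumerate}
\item All non-trivial elements of $K$ are loxodromic. Hence elliptic and parabolic subgroups of $G$ embed in $G/K$.
\item Each element of $N/K$ satisfies $x^n=1$ or has a non-loxodromic preimage.
\item Infinitely many elements of $N/K$, pairwise non-conjugate in $G/K$, have only loxodromic preimages.
\item $K$ is not the normal closure of a finite set.
\end{enumerate}
\end{theo}

In case (a), non-loxodromic means elliptic \cite[Lemma~2.2]{Bow08}. The condition that $N$ be infinite is implicit in \cite{Cou16}, since (iii) and (iv) fail for finite $N$.

\paragraph{Earlier proofs.} In \cite{DG,Cou14,Cou16} the quotient is the limit of a sequence $G=G_0\to G_1\to\cdots$ in which each map kills the $n$-th powers of short loxodromic elements. We keep this scheme. In those articles, each step rests on a small cancellation theorem that involves cones modelled on the hyperbolic plane and a Cartan--Hadamard theorem. To iterate it, \cite{Cou16} proves that the WPD property persists, lifts in turn the elliptic, parabolic and loxodromic subgroups of the quotient, and estimates the four invariants. The later article \cite{Cou18}, which also covers even exponents, refines that architecture. For free Burnside groups there are also combinatorial proofs \cite{Lys,ART,JR}. They give explicit and moderate exponents, which we do not attempt.

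\paragraph{The present proof.} The theorem of Fine and Wilf \cite{FW} implies that two elements of a free group are powers of a common element as soon as their axes overlap for a few periods. Analogues of this fact are central in Burnside theory. In \cite[Proposition~3.34]{Cou16}, one is deduced afresh at each step from $\nu$ and $A$. We take such a statement as the induction hypothesis:
\begin{quote}
\emph{if the axes of $g$ and $h$ overlap for more than $C\max\{\len g,\len h\}+1$, then $x\mapsto x^n$ is an endomorphism of $\langle g,h\rangle$ with cyclic image.}
\end{quote}
It is inherited with the same $C$, for three reasons. Two overlapping axes in the quotient lift to two overlapping axes (Proposition~\ref{twoaxes}). Coning off does not increase the number of periods in an overlap (Lemma~\ref{coneoverlap}). Finally, the conclusion passes to quotient groups. The induction therefore involves no WPD property, no invariant $e$, $\nu$ or $A$, and no lifting of elementary subgroups.

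Moreover, cones of radius one are enough for this argument. This lets us replace the small cancellation theorem by a direct argument in a graph (Proposition~\ref{greendlinger}). The induction quotes only textbook hyperbolic geometry and Bowditch's criterion for a graph to be hyperbolic. A few standard facts about WPD and acylindrical actions are used once, to start it.

\paragraph{Sources of the ideas.} The normal subgroup $N$, the injectivity radius, the rescaling and the passage to the limit are taken from \cite{DG,Cou16}. Proposition~\ref{start} adapts the overlap estimates of \cite{Cou16}. Proposition~\ref{greendlinger} is a windmill argument in the sense of F.~Dahmani, V.~Guirardel and D.~Osin \cite{DGO}, close to that of M.~Clay, J.~Mangahas and D.~Margalit \cite{CMM}. Lifting polygons by bending them at cone points is due to F.~Dahmani, M.~Hagen and A.~Sisto \cite{DHS}. It was developed in \cite{CM}, and for coned-off graphs in \cite{ABMNR}. These are the closest precedents for Sections~\ref{sec:green} and~\ref{sec:geom}. Lemma~\ref{frink} is Frink's chain argument, familiar from the construction of visual metrics. What we believe to be new is the simultaneous lifting of two axes, and the resulting direct inheritance of the inequality above.

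\paragraph{Outline of the paper.} Section~\ref{sec:hyp} fixes our conventions. Section~\ref{sec:actions} states the induction hypothesis and derives it from the assumptions of Theorem~\ref{main}. Section~\ref{sec:cone} builds the cone-off, and Section~\ref{sec:sc} studies its quotient. Section~\ref{sec:app} carries out the induction and treats the examples.

\section{Hyperbolic geometry}\label{sec:hyp}

\subsection{Definitions}

We write $|x-y|$ for distances and $\gro xyz=\frac12(|x-z|+|y-z|-|x-y|)$ for the Gromov product, extended as usual to the boundary. A length space $X$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{four}
\gro xzt\geq\min\{\gro xyt,\gro yzt\}-\delta\qquad\text{for all }x,y,z,t\in X.
\end{equation}

\paragraph{Convention on constants.} All our spaces will be $\delta$-hyperbolic for a universal $\delta>0$. The symbol $O(1)$ denotes a quantity whose absolute value is bounded by a \emph{universal} constant. In particular, the bound depends neither on the group, nor on the space, nor on the parameters $C,\varepsilon,n$ below. Similarly, $O(C)$ is bounded by a universal multiple of $C$. For numbers or points, $a\approx b$ means $|a-b|=O(1)$. \emph{Close} means at distance $O(1)$, and \emph{large} means greater than a suitable universal constant.

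A \emph{segment} $[x,y]$ is a path of length at most $|x-y|+1$, parametrized by arc length. A \emph{line} is a map $\alpha\colon\R\to X$ such that $|\alpha(s)-\alpha(t)|\approx|s-t|$. The error allowed here is fixed in terms of $\delta$, so that any two distinct points of $\partial X$ are the ends $\alpha^\pm$ of a line \cite[Remark~2.16]{KB}. Facts stated in the literature for geodesic spaces apply to $X$. Indeed, joining the points at distance at most $1$ by edges gives a graph whose metric differs from that of $X$ by at most $1$.

\subsection{Lines and projections}

We use the following textbook facts freely \cite{CDP,GH}. Triangles of segments are $O(1)$-slim. We have $d(z,[x,y])\approx\gro xyz$ and $d(z,\alpha)\approx\gro{\alpha^-}{\alpha^+}z$. Two lines with the same ends agree up to $O(1)$ and a shift of the parameter. A segment whose ends are close to a line agrees in the same way with a part of that line.

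For $x\in X$, choose $\pi(x)\in\R$ such that $|x-\alpha(\pi(x))|\leq d(x,\alpha)+1$. Then
\begin{align}
|x-\alpha(t)|&\approx d(x,\alpha)+|\pi(x)-t|,\label{proj1}\\
|x-y|&\leq d(x,\alpha)+|\pi(x)-\pi(y)|+d(y,\alpha)+O(1).\label{proj2}
\end{align}
We also need the usual property of projections.
\begin{itemize}
\item[(P)] If $|\pi(x)-\pi(y)|$ is large, then \eqref{proj2} is an equality up to $O(1)$. Moreover $[x,y]$ has a subsegment that follows $\alpha$ from $\pi(x)$ to $\pi(y)$ at distance $O(1)$, and starts at distance $d(x,\alpha)+O(1)$ from $x$.
\end{itemize}
In particular, $|\pi(x)-\pi(y)|\leq|x-y|+O(1)$ for all $x,y$.

\begin{lemm}\label{frink}
Fix $v\in X$ and put $\rho(y,z)=2^{-\gro yzv/2\delta}$. For all points $y_0,\dots,y_m$ with $m\geq1$, we have $\rho(y_0,y_m)\leq2\sum_{i=1}^m\rho(y_{i-1},y_i)$.
\end{lemm}

\begin{proof}
Let $\sigma$ be the sum. Choose $i$ so that the terms before the $i$-th add up to at most $\sigma/2$, and so do the terms after it. By induction, $\rho(y_0,y_{i-1})$, $\rho(y_{i-1},y_i)$ and $\rho(y_i,y_m)$ are at most $\sigma$. (Omit the first if $i=1$ and the last if $i=m$.) Two applications of \eqref{four} give $\rho(y_0,y_m)\leq2\sigma$.
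\end{proof}

\section{Groups acting on a hyperbolic space}\label{sec:actions}

\subsection{Isometries and their axes}

For an isometry $g$, put $[g]=\inf_x|gx-x|$ and $\len g=\lim|g^mx-x|/m$. Then $\len g\leq[g]\leq\len g+O(1)$. The isometry is \emph{loxodromic} if $\len g>0$. It then has a pair of fixed points $\partial g=\{g^-,g^+\}$ in $\partial X$, which contains every finite $g$-invariant subset of $\partial X$. An \emph{axis} of $g$ is a line from $g^-$ to $g^+$.

If an isometry $u$ fixes both ends of a line $\alpha$, it has a translation number $\tau(u)=\lim\pi(u^mx)/m$. This number satisfies $|\tau(u)|=\len u$, $\tau(u^m)=m\tau(u)$ and
\begin{equation}\label{transl}
u\alpha(t)\approx\alpha(t+\tau(u)),\qquad \pi(ux)\approx\pi(x)+\tau(u).
\end{equation}
The errors do not depend on $u$, so they do not grow when $u$ is replaced by a power. By (P), if $\len g$ is large and $\alpha$ is an axis of $g$, then
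\begin{equation}\label{displ}
|gx-x|\approx\len g+2d(x,\alpha).
\end{equation}

A group of isometries is \emph{elliptic}, \emph{parabolic} or \emph{loxodromic} if its limit set has $0$, $1$ or $2$ points respectively. In these three cases it is \emph{elementary}. By Gromov's classification \cite[\S8.2]{Gro}, the elliptic groups are those with bounded orbits. The limit set has at least two points exactly when the group contains a loxodromic element. It has at least three exactly when the group contains two loxodromic elements with $\partial g\neq\partial h$.

\begin{defi}
The \emph{overlap} $\Delta(g,h)$ of two loxodromic isometries is the supremum of $|x-y|-2r$, taken over all $x,y\in X$ and $r\geq0$ such that $\gro{g^-}{g^+}z\leq r$ and $\gro{h^-}{h^+}z\leq r$ for $z=x$ and $z=y$.
\end{defi}

The definition does not mention $\delta$, so $\Delta$ scales with the metric. It is infinite if $\partial g=\partial h$.

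\begin{lemm}\label{overlap}
Let $\alpha$ and $\beta$ be axes of $g$ and $h$, and let $\Delta=\Delta(g,h)$.
\begin{enumerate}
\item If $x$ and $y$ are close to both axes, then $|x-y|\leq\Delta+O(1)$.
\item The projection of $\beta$ to $\alpha$ has diameter at most $\max\{\Delta,0\}+O(1)$.
\item If $0\leq D<\Delta$, then some segment of length $D$ stays close to both axes.
\end{enumerate}
\end{lemm}

\begin{proof}
Point (i) follows from the definition, and (ii) follows from (i) and (P). For (iii), take $x,y,r$ as in the definition with $|x-y|>D+2r$. Remove a piece of length $r$ from each end of $[x,y]$. By slimness of quadrilaterals, what remains is close to both axes.
\end{proof}

\subsection{Admissible actions}

Call a group \emph{$n$-cyclic} if $x\mapsto x^n$ is an endomorphism of it with cyclic image. This property passes to subgroups and quotients. If two loxodromic elements $g,h$ generate an $n$-cyclic group, then $\partial g=\partial h$.

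\begin{defi}\label{admissible}
Let $C\geq1$ be an integer, $\varepsilon>0$, and $n$ an odd positive integer. Let $G$ act by isometries on a $1$-hyperbolic length space $X$, and let $N$ be a normal subgroup without involution. The triple $(G,N,X)$ is \emph{$(C,\varepsilon,n)$-admissible} if:
\begin{itemize}
\item[(A1)] $N$ is non-elementary;
\item[(A2)] $\len g\geq\varepsilon$ for every loxodromic $g\in N$;
\item[(A3)] $\langle g,h\rangle$ is $n$-cyclic whenever $g,h\in N$ are loxodromic and $\Delta(g,h)>C\max\{\len g,\len h\}+1$.
\end{itemize}
\end{defi}

\subsection{Group invariants}

This subsection only translates the hypotheses of Theorem~\ref{main} into Definition~\ref{admissible}. The notions recalled here play no part in the induction.

The action of $G$ is \emph{acylindrical} if for every $l$ there are $D$ and $m$ such that, whenever $|x-y|\geq D$, at most $m$ elements move both $x$ and $y$ by at most $l$. It is \emph{WPD} if for every loxodromic $g$, every $x$ and every $l$, there is $j$ such that only finitely many elements move both $x$ and $g^jx$ by at most $l$. Acylindrical actions are WPD.

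Let $X$ be $\delta$-hyperbolic and put $A_u=\{x:|ux-x|<[u]+8\delta\}$. The invariants of \cite{Cou16} are the following.
\begin{itemize}
\item $r_{\rm inj}(N,X)$ is the infimum of $\len g$ over the loxodromic $g\in N$.
\item $e(N,X)$ is the least common multiple of the exponents of the groups $F\rtimes\Aut(F)$, where $F$ is the largest finite normal subgroup of a maximal loxodromic subgroup of $N$.
\item $\nu=\nu(N,X)$ is the least positive integer such that, for $u,h\in N$ with $h$ loxodromic, $\langle u,h\rangle$ is elementary whenever $\langle h^{-k}uh^k:0\leq k\leq\nu\rangle$ is elliptic or parabolic.
\item $A(N,X)$ is the supremum of $\diam\{x: d(x,A_{u_k})\leq13\delta\text{ for all }k\}$ over the tuples $u_0,\dots,u_\nu\in N$ that generate a non-elementary group and satisfy $[u_k]\leq L_S\delta$. Here $L_S\geq500$ is a fixed constant.
\end{itemize}

We quote three standard facts.
\begin{itemize}
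\item[(S1)] For a non-elementary WPD action, there are loxodromic elements with disjoint pairs of fixed points. The stabilizer of $\partial h$ is virtually cyclic for every loxodromic $h$. See \cite[Proposition~6]{BF} and \cite[Lemma~6.5]{DGO}.
\item[(S2)] For an acylindrical action, $r_{\rm inj}>0$ \cite[Lemma~2.2]{Bow08}.
\item[(S3)] For every isometry $u$ and every point $x$, we have $d(x,A_u)\leq\frac12|ux-x|+3\delta$, and $d(x,A_u)\leq\gro yzx+10\delta$ for all $y,z\in A_u$ \cite[Section~2]{Cou14}.
\end{itemize}

\begin{prop}\label{start}
Under the hypotheses of Theorem~\ref{main}, rescale $X$ so that $\delta=1$. There are $C$ and $\varepsilon_0>0$ such that $(G,N,X)$ is $(C,\varepsilon_0,n)$-admissible for every odd multiple $n$ of $e(N,X)$.
\end{prop}

\begin{proof}
Suppose that $N$ is elliptic. By normality, the orbits $Ngx$ with $g\in G$ all have the same finite diameter, so WPD forces $N$ to be finite. Hence the limit set of $N$ is non-empty. It is $G$-invariant, so it is infinite by (S1). This gives (A1). Condition (A2) holds with $\varepsilon_0=r_{\rm inj}(N,X)$, which is positive by assumption or by (S2).

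Let $h\in N$ be loxodromic, and let $E(h)$ be the stabilizer of $\partial h$ in $N$. This is a maximal loxodromic subgroup of $N$. It is virtually cyclic and has no involution, so $E(h)=F\rtimes\langle t\rangle$ with $F$ finite. Let $f\in F$, and let $\psi$ be the automorphism of $F$ induced by $t^j$. Since $(f,\psi)^n=1$ in $F\rtimes\Aut(F)$, we get, as in \cite{IO},
\[(ft^j)^n=f\psi(f)\cdots\psi^{n-1}(f)\,t^{jn}=t^{jn}.\]
Thus $E(h)$ is $n$-cyclic.

Now let $g\in N$ be loxodromic and put $\ell=\max\{\len g,\len h\}\geq\varepsilon_0$. For (A3) it is enough to find $m,\nu,D$, independent of $g,h,n$, such that
\[\Delta(g,h)>2D+2(m+\nu+1)\ell\quad\Longrightarrow\quad g\in E(h).\]
Take a segment $\gamma$ of length $2D+2(m+\nu+1)\ell$ close to both axes, with midpoint $x=\gamma(0)$. Inverting $g$ or $h$ if necessary, we assume that both translate it forwards. Put $g_i=h^{-i}gh^i$ and $u_{ij}=g_i^{-1}g_j$ for $0\leq i,j\leq m+\nu$. Three applications of \eqref{transl} give $g_i\gamma(t)\approx\gamma(t+\len g)$ for $|t|\leq D$. So there is a universal $c$ such that every $u_{ij}$ moves $x$, $p=\gamma(-D)$ and $q=\gamma(D)$ by at most $c$.

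It suffices to find $i\neq j$ with $u_{ij}\in E(h)$. Indeed, the loxodromic element $g^{-1}h^{i-j}g$ then preserves $\partial h$, so $g^{-1}\partial h=\partial h$.

In case (a), take $\nu=0$ and choose $m,D$ by acylindricity for $l=c$. Two of $u_{00},\dots,u_{0m}$ coincide, so some $u_{ij}$ with $i\neq j$ is trivial.

In case (b), take $\nu=\nu(N,X)$, an integer $m\geq2c$, and $D$ with $D-A(N,X)$ large. Two applications of \eqref{four} show the following.
\begin{itemize}
\item[($*$)] If $p',q'$ are within $c+4$ of $p,q$ respectively, and $z\in\gamma([-D,D])$ is farther than $c+7$ from $p$ and $q$, then $\gro{p'}{q'}z\leq3$.
\end{itemize}
Taking $p'=u_{0j}^{-1}p$ and $q'=u_{0j}^{-1}q$, we see that the points $x_j=u_{0j}x$ satisfy $\gro pq{x_j}\leq3$. The numbers $|p-x_j|$ lie in an interval of length $2c$, so two of them, with indices $i<j\leq m$, differ by at most $1$. By \eqref{four},
\[|x_i-x_j|+|p-q|\leq\max\{|p-x_i|+|q-x_j|,\ |p-x_j|+|q-x_i|\}+2\leq|p-q|+9.\]
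Hence $u=u_{ij}$ satisfies $[u]\leq9$.

For $0\leq k\leq\nu$, the conjugate $u_k=h^{-k}uh^k=u_{i+k,j+k}$ moves $p$ and $q$ by at most $c$. By (S3), the set $A_{u_k}$ contains points $p',q'$ as in ($*$), and therefore every $z$ as in ($*$) lies within $13$ of it. By the choice of $D$, the group $H=\langle u_0,\dots,u_\nu\rangle$ is elementary.

If $H$ is elliptic or parabolic, then $\langle u,h\rangle$ is elementary, so $u\in E(h)$. If $H$ is loxodromic, it lies in a group $F\rtimes\langle t\rangle$ as above, whose non-loxodromic elements all belong to $F$. Hence the conjugate elements $u_k$ are loxodromic, with the same fixed points. So $h$ preserves $\partial u$, which gives $\partial u=\partial h$ and again $u\in E(h)$.
\end{proof}

\section{Cone-off over the short axes}\label{sec:cone}

In this section and the next, $(G,N,X)$ is $(C,\varepsilon,n)$-admissible.

\subsection{Rotation groups}

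Let
\[V=\{\partial h: h\in N\text{ loxodromic},\ \len h\leq1/C\}.\]
For $v\in V$, let $Y_v$ be the union of the lines whose pair of ends is $v$, and let $\alpha_v$ be one of these lines. By (A3), two elements $h$ as above that define distinct $v,w\in V$ have overlap at most $2$. Lemma~\ref{overlap} then gives the small cancellation condition:
\begin{itemize}
\item[(SC)] For $v\neq w$, the projection of $Y_w$ to $\alpha_v$ has diameter $O(1)$. Two points that are close to both $\alpha_v$ and $\alpha_w$ are close to each other.
\end{itemize}
Let $E_v$ be the stabilizer of $v$ in $N$, and put $R_v=\{u^n:u\in E_v\}$.

\begin{lemm}\label{rotation}
The group $E_v$ fixes both ends of $\alpha_v$, and the translation number $\tau\colon E_v\to\R$ is a homomorphism. The set $R_v$ is a subgroup, which $\tau$ maps isomorphically onto $T_v\Z$ for some $T_v\geq n\varepsilon$.
\end{lemm}

\begin{proof}
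Let $E\subset E_v$ be the subgroup that fixes both ends. Given $a,b\in E$, choose $h\in E$ with $\tau(h)$ so big that $h$, $bh$ and $abh$ are loxodromic. By (A3), any two of these three elements generate an $n$-cyclic group. Hence
\[(ab)^nh^n=(abh)^n=a^n(bh)^n=a^nb^nh^n.\]
So $u\mapsto u^n$ is an endomorphism of $E$. Moreover $b^n$ and $h^n$ lie in a common cyclic group, so $b^n=1$ unless $b$ is loxodromic.

Suppose that $s\in E_v$ exchanges the ends. Then $s^2\in E$ is not loxodromic, so $s^{2n}=1$. As $n$ is odd, $s^n$ is an involution, a contradiction. Thus $E=E_v$ and $R_v$ is a group.

Non-trivial elements of $R_v$ are $n$-th powers of loxodromic elements. They satisfy $|\tau|\geq n\varepsilon$, and by (A3) any two of them lie in a cyclic group. So $\tau$ is additive and injective on $R_v$, with discrete image. Finally, $\tau(u)=\tau(u^n)/n$ is additive on $E_v$.
\end{proof}

\subsection{The cone-off graph and its angles}

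The graph $\dot X$ has vertex set $X\sqcup V$. Two distinct points of $X$ are adjacent if their distance is at most $1$. Each \emph{apex} $v\in V$ is adjacent to all points of $Y_v$. Edges have length $1$. The group $G$ acts on $\dot X$, and $|x-y|_{\dot X}\leq|x-y|+1$ for $x,y\in X$. For each vertex $x$, fix a point $x^\circ\in X$ as follows: $x^\circ=x$ if $x\in X$, and $x^\circ\in Y_x$ otherwise.

\begin{lemm}\label{conehyp}
The graph $\dot X$ is $O(1)$-hyperbolic. In $\dot X$, every geodesic from $x$ to $y$ is at Hausdorff distance $O(1)$ from every segment $[x^\circ,y^\circ]$ of $X$.
\end{lemm}

\begin{proof}
Bowditch's criterion \cite[Proposition~3.1]{Bow14} reads as follows. Suppose that each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $\mathcal L(x,y)$ containing them. Suppose that $\mathcal L(x,y)$ lies in the $c$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $z$, and has diameter at most $c$ when $x,y$ are equal or adjacent. Then the graph is hyperbolic, and $\mathcal L(x,y)$ is at bounded Hausdorff distance from every geodesic from $x$ to $y$, with constants depending only on $c$.

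Let $\mathcal L(x,y)$ be spanned by $x$, $y$ and the points of $[x^\circ,y^\circ]$. The first condition is slimness of triangles in $X$. The second holds because a segment with ends in $Y_v$ stays close to $Y_v$.
\end{proof}

Fix $v\in V$ and let $\pi$ be the projection to $\alpha_v$. For a vertex $x\neq v$, put
\[\theta_v(x)=\sup_{u\in E_v}\bigl(\pi((ux)^\circ)-\tau(u)\bigr).\]
By \eqref{transl} and (SC), $\theta_v(x)\approx\pi(x^\circ)$. Since $\tau$ is a homomorphism, $\theta_v(ux)=\theta_v(x)+\tau(u)$ for $u\in E_v$. The \emph{angle} at $v$ is the signed quantity
\[\angle_v(x,y)=\theta_v(y)-\theta_v(x).\]
It is $E_v$-invariant. We make this construction for one apex in each $N$-orbit and transport it, together with the orientation of $\alpha_v$, to the rest of the orbit. For $g\in N$ and $u\in E_v$ we then have the exact identities
\[\angle_v(x,z)=\angle_v(x,y)+\angle_v(y,z),\qquad\angle_{gv}(gx,gy)=\angle_v(x,y),\qquad\angle_v(x,ux)=\tau(u).\]

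\begin{lemm}\label{bgi}
There is a universal $B\geq1$ such that $|\angle_v(x,y)|\leq B$ whenever some geodesic of $\dot X$ from $x$ to $y$ avoids $v$.
\end{lemm}

\begin{proof}
For a single edge, this follows from (P) and (SC). Suppose next that the geodesic stays at distance at least $c$ from $v$, where $c$ is a large universal constant. By Lemma~\ref{conehyp}, the segment $[x^\circ,y^\circ]$ stays far from $\alpha_v$, so (P) bounds the angle. Any geodesic avoiding $v$ consists of at most two such pieces and at most $2c+2$ further edges.
\end{proof}

\begin{lemm}\label{chain}
Let $w_0,\dots,w_{m+1}$ be vertices, with consecutive ones distinct. Suppose that $w_i\in V$ and $|\angle_{w_i}(w_{i-1},w_{i+1})|>2B$ for $1\leq i\leq m$. Then any concatenation of geodesics from $w_i$ to $w_{i+1}$, $0\leq i\leq m$, is a geodesic.
\end{lemm}

\begin{proof}
Assume that the part from $w_0$ to $w_i$ is a geodesic. Then $|\angle_{w_i}(w_0,w_{i-1})|\leq B$, so $|\angle_{w_i}(w_0,w_{i+1})|>B$. Hence $w_i$ lies on a geodesic from $w_0$ to $w_{i+1}$, and the part from $w_0$ to $w_{i+1}$ is a geodesic too.
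\end{proof}

\subsection{Overlaps in the cone-off}

\begin{lemm}\label{coneoverlap}
Let $g,h\in N$ be loxodromic on $\dot X$. If $\langle g,h\rangle$ is not $n$-cyclic, then
\[\Delta_{\dot X}(g,h)\leq C\max\{\len g_{\dot X},\len h_{\dot X}\}+O(1).\]
\end{lemm}

\begin{proof}
Both elements are loxodromic on $X$, say with axes $\alpha,\beta$ and with $\len g\geq\len h$. Apply Lemma~\ref{conehyp} to longer and longer parts of $\alpha$ and $\beta$. It shows that, in $\dot X$, they are at Hausdorff distance $O(1)$ from axes of $g$ and $h$ for the action on $\dot X$. By Lemma~\ref{overlap}(iii), it is enough to bound $|y_1-y_2|_{\dot X}$ for points $y_1,y_2\in\beta$ that are close in $\dot X$ to points $x_1,x_2\in\alpha$.

Let $z_i$ be the projection of $y_i$ to $\alpha$ in $X$. By \eqref{proj1}, it is close to $[y_i,x_i]$. By Lemma~\ref{conehyp}, it is therefore close to $y_i$ in $\dot X$. By (A3) and Lemma~\ref{overlap}(ii), $|z_1-z_2|\leq C\len g+O(1)$. Hence, up to exchanging the indices, $z_2$ is close to $[z_1,g^Cz_1]$. Lemma~\ref{conehyp}, and \eqref{transl} applied to $g^C$ in $\dot X$, now give
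\[|z_1-z_2|_{\dot X}\leq|z_1-g^Cz_1|_{\dot X}+O(1)\leq C\len g_{\dot X}+O(1).\qedhere\]
\end{proof}

\section{Small cancellation theory}\label{sec:sc}

From now on \emph{we assume that $n\varepsilon$ is large}. Thus every $T_v$ is large, and in particular $T_v>100B$. In this section, $K$ is the subgroup generated by all the $R_v$. It is normal in $G$ and contained in $N$. We put $\bar G=G/K$ and $\bar N=N/K$.

\subsection{A Greendlinger lemma}\label{sec:green}

\begin{prop}\label{greendlinger}
Fix $x\in X$. There is a map $\chi$ from $K$ to a well-ordered set with the following property. For every $k\in K\setminus\{1\}$, there are $v\in V$ and $r\in R_v$ such that
\[|\angle_v(x,kx)|\geq T_v-15B\qquad\text{and}\qquad\chi(rk)<\chi(k).\]
\end{prop}

\begin{proof}
For a set of vertices $W$, write $\diam_vW$ for the diameter of $\theta_v(W\setminus\{v\})$. We build increasing sequences of subgroups $K_j\subset K$ and of $K_j$-invariant sets $W_j\subset X$ such that
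\begin{equation}\label{windmill}
\diam_vW_j\leq12B\quad\text{whenever }R_v\not\subset K_j.
\end{equation}
Start with $K_0=\{1\}$ and $W_0=\{x\}$. Given $K_j$ and $W_j$, let
\[S=\{v\in V: R_v\not\subset K_j,\ \diam_vW_j>6B\}.\]
Let $K_{j+1}$ be generated by $K_j$ and the $R_v$ with $v\in S$. Let $W_{j+1}$ be the set of points of $X$ within distance $1$ of a point of $K_{j+1}W_j$. We must check \eqref{windmill} for $j+1$.

\emph{Step 1: for every apex $v$, we have $\diam_v(W_j\cup S)\leq\diam_vW_j+2B$.} Let $w\in S\setminus\{v\}$. Since $\diam_wW_j>2B$, some $y\in W_j$ satisfies $|\angle_w(y,v)|>B$. A geodesic from $y$ to $v$ then passes through $w$. Its part from $y$ to $w$ avoids $v$, so $|\angle_v(y,w)|\leq B$.

\emph{Step 2: geodesics.} The set $S$ is $K_j$-invariant. So each $k\in K_{j+1}$ can be written as
\[k=r_1\cdots r_mk',\qquad k'\in K_j,\quad r_i\in R_{v_i},\quad v_i\in S.\]
Take $m$ minimal, so that $r_i\neq1$ and $v_i\neq v_{i+1}$. Given $y,z\in W_j$, put $v_0=w_0=y$, $v_{m+1}=k'z$, and $w_i=r_1\cdots r_{i-1}v_i$ for $i\geq1$. Thus $w_{m+1}=kz$, and the pair $(w_i,w_{i+1})$ is the image of $(v_i,v_{i+1})$ under $r_1\cdots r_i$. By Step~1 and \eqref{windmill}, for $1\leq i\leq m$,
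\begin{equation}\label{bigangle}
|\angle_{w_i}(w_{i-1},w_{i+1})|=|\angle_{v_i}(v_{i-1},v_{i+1})+\tau(r_i)|\geq T_{v_i}-14B.
\end{equation}
By Lemma~\ref{chain}, there is a geodesic from $y$ to $kz$ that passes through $w_1,\dots,w_m$ in this order.

\emph{Step 3: proof of \eqref{windmill}.} Suppose that $R_v\not\subset K_{j+1}$. Then $v$ is none of the $w_i$. Every $v'\in K_{j+1}v$ also satisfies $R_{v'}\not\subset K_{j+1}$. Hence $v'\notin S$, $\diam_{v'}W_j\leq6B$, and $\diam_{v'}(W_j\cup S)\leq8B$. It follows that $|\angle_v(w_i,w_{i+1})|\leq8B$ for all $i$. The geodesic of Step~2 meets $v$ at most once, so $|\angle_v(y,kz)|\leq B+8B+B$. The same bound holds for every $K_{j+1}$-translate of $v$, so $\diam_v(K_{j+1}W_j)\leq10B$. Therefore $\diam_vW_{j+1}\leq12B$.

\emph{Step 4: conclusion.} The sets $W_j$ exhaust $X$, and each $\theta_v$ is unbounded on $X$. By \eqref{windmill}, the groups $K_j$ exhaust $K$. Put $\chi(1)=(0,0)$. For $k\in K_{j+1}\setminus K_j$, put $\chi(k)=(j+1,m)$ with $m\geq1$ as in Step~2. Order these pairs lexicographically. Then $\chi(r_1^{-1}k)<\chi(k)$. Take $y=z=x$ in Step~2. The part of the geodesic from $w_2$ to $kx$ avoids $w_1=v_1$, so \eqref{bigangle} gives $|\angle_{v_1}(x,kx)|\geq T_{v_1}-15B$.
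\end{proof}

\begin{coro}\label{kernel}
Let $k\in K$.
\begin{enumerate}
\item If $k\neq1$, then $[k]\geq n\varepsilon-O(1)$. In particular $k$ is loxodromic on $X$.
\item Let $x\in X$ and $v\in V$. If $x$ and $kx$ are each joined to $v$ by a geodesic containing no other apex, then $k\in R_v$.
\end{enumerate}
\end{coro}

\begin{proof}
For (i), apply the proposition at each $x\in X$, and use $|\angle_v(x,kx)|\leq|x-kx|+O(1)$. In (ii), we have $|\angle_w(x,kx)|\leq2B$ for all $w\neq v$. So if $k\neq1$, the apex given by the proposition is $v$. The element $rk$ satisfies the same hypothesis as $k$, and we conclude by induction on $\chi$.
\end{proof}

\subsection{The geometry of the quotient}\label{sec:geom}

Let $\bar X$ be the graph whose vertices are the $K$-orbits of vertices of $\dot X$. Two orbits are adjacent if they contain adjacent vertices. By Corollary~\ref{kernel}(i), adjacent vertices of $\dot X$ have distinct images. An edge path of $\bar X$ can be lifted starting from any preimage of its origin. The projection is $1$-Lipschitz, so every lift of a geodesic is a geodesic.

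For a path $p$ from $y$ to $z$, we write $\angle_v(p)=\angle_v(y,z)$.

\begin{lemm}[Closing a lift]\label{closing}
Let $p_1\cdots p_m$, with $m\leq4$, be a path in $\dot X$ from $x\in X$ to a point of $Kx$. Suppose that each side $p_i$ is declared either \emph{rigid} or \emph{flexible}. Rigid sides are geodesics with both ends in $X$, and flexible sides are lifts of geodesics of $\bar X$. Then there is a path $p'_1\cdots p'_m$ with the same projection, in which each rigid $p'_i$ is a $K$-translate of $p_i$, and such that one of the following holds:
\begin{enumerate}
\item the path is closed;
\item for some apex $v$, we have $\bigl|\sum_{i\text{ rigid}}\angle_v(p'_i)\bigr|\geq T_v-20B$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider the paths starting at $x$ that have the same projection and the same rigid sides up to $K$-translation. Choose one that ends at $kx$ with $\chi(k)$ minimal. Suppose that $k\neq1$, and take $v$ and $r$ from Proposition~\ref{greendlinger}. If $v$ lay on a flexible side, we could apply $r$ to the part of the path after that occurrence of $v$. The new path would end at $rkx$, contradicting minimality. So each flexible side contributes at most $B$ in absolute value to $\angle_v(x,kx)$, and (ii) follows.
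\end{proof}

A pair $x,y\in X$ is \emph{reduced} if $|\angle_v(x,y)|\leq2T_v/3$ for every $v\in V$.

\begin{coro}\label{lifts}
\leavevmode
\begin{enumerate}
\item Geodesic triangles of $\bar X$ whose corners are vertices lift to geodesic triangles. Hence $\bar X$ is $\bar\delta$-hyperbolic for a universal $\bar\delta\geq1$.
\item If $x,y\in X$ is a reduced pair, then $|\bar x-\bar y|=|x-y|_{\dot X}$.
\end{enumerate}
\end{coro}

\begin{proof}
For (i), start at a vertex of the triangle that is not the image of an apex, and declare all sides flexible. Slimness then descends to $\bar X$. For (ii), use a rigid geodesic from $x$ to $y$, followed by a flexible lift of a geodesic from $\bar y$ to $\bar x$. In both cases the second alternative of Lemma~\ref{closing} is impossible.
\end{proof}

Let $\bar a,\bar b$ be neighbors of the image $\bar v$ of an apex $v$. By Corollary~\ref{kernel}(ii), their preimages $a,b$ adjacent to $v$ are unique up to $R_v$. Therefore
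\[\angle_{\bar v}(\bar a,\bar b)=\angle_v(a,b)\bmod T_v\]
is a well-defined element of $\R/T_v\Z$. These angles are additive and $\bar N$-invariant. The angle between two non-trivial geodesics issuing from $\bar v$ is the angle between their second vertices.

\begin{lemm}\label{qbgi}
Suppose that two geodesics from $\bar v$ to $\bar y$ and $\bar z$ make an angle at distance more than $3B$ from $0$. Then their union is a geodesic, that is, $\gro{\bar y}{\bar z}{\bar v}=0$.
\end{lemm}

\begin{proof}
Complete them to a geodesic triangle and lift it. By Lemma~\ref{bgi}, the lifted corners satisfy $|\angle_v(y,z)|>B$. So the third side passes through $v$.
\end{proof}

\subsection{Isometries of the quotient}

Note that $\len{\bar g}\leq\len g_{\dot X}\leq\len g$ for every $g\in G$.

\begin{prop}\label{trichotomy}
Let $\bar g\in\bar N$. Then $\bar g^n=1$, or $\bar g$ has a preimage that is not loxodromic on $X$, or $\len{\bar g}\geq1/O(C)$.
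\end{prop}

\begin{proof}
Assume that the first two alternatives fail. Choose a preimage $g$ for which $\len g$ is within $1$ of the infimum over all preimages. It is loxodromic, and $\partial g\notin V$ since $g^n\notin K$. Hence $\len g>1/C$, and $g$ fixes no apex. Let $x,y$ be points of an axis $\alpha$ of $g$. Let $v\in V$ and $\theta=|\angle_v(x,y)|$. We claim that
\begin{equation}\label{twobounds}
\theta\leq\len g+O(1)\qquad\text{and}\qquad\theta\leq T_v/2+O(1).
\end{equation}

We may assume that $\theta$ is large. By (P), some part $\alpha([t,t+\theta])$ stays close to $\alpha_v$. Its shift by $\len g$ stays close to $\alpha_{gv}$. Since $gv\neq v$, condition (SC) gives the first bound. Now put $z=\alpha(t)$ and $z'=\alpha(t+\theta)$. By \eqref{transl}, some $r\in R_v$ satisfies $|z-rz'|\leq T_v/2+O(1)$. Using the first bound, we get
\[\len g-1\leq\len{rg}\leq|z-rz'|+|z'-gz|\leq T_v/2+\len g-\theta+O(1).\]
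This is the second bound.

Thus $x,y$ is a reduced pair, and $|\bar x-\bar y|=|x-y|_{\dot X}$. Suppose that a geodesic of $\dot X$ from $x$ to $y$ passes through an apex $v$, with neighbors $a,b\in Y_v$. Then
\[|a-b|\approx|\angle_v(a,b)|\leq|\angle_v(x,y)|+2B\leq\len g+O(1).\]
It follows that $|x-y|\leq(\len g+O(1))\,|\bar x-\bar y|$. Take $x=\alpha(0)$ and $y=\alpha(m\len g)\approx g^mx$, and let $m\to\infty$. We obtain
\[\len{\bar g}\geq\frac{\len g}{\len g+O(1)}\geq\frac1{O(C)}.\qedhere\]
\end{proof}

\begin{coro}\label{noinv}
The group $\bar N$ has no involution.
\end{coro}

\begin{proof}
As $n$ is odd, an involution would have a non-loxodromic preimage $g\in N\setminus\{1\}$. Then $g^2\in K$ is not loxodromic, so $g^2=1$ by Corollary~\ref{kernel}(i). This is a contradiction.
\end{proof}

\begin{prop}\label{nonelem}
The action of $\bar N$ on $\bar X$ is non-elementary.
\end{prop}

\begin{proof}
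If $V$ is empty, then $K$ is trivial and $\bar X$ is equivariantly quasi-isometric to $X$. Otherwise $V$ has at least two elements, by (A1). Choose distinct $v,w\in V$ at minimal distance in $\dot X$. A geodesic between them contains no other apex. Let $x$ be its second vertex. If $w=kv$ with $k\in K$, then Corollary~\ref{kernel}(ii) applied to $x$ and $w$ gives $k\in R_w$, so $v=w$. Hence $\bar v\neq\bar w$.

The groups $E_v$ and $E_w$ contain elements with $0<\tau\leq1$. Choose powers $a\in E_v$ and $b\in E_w$ of these with translation numbers in $[4B,5B]$. Let $\bar p$ be a geodesic from $\bar v$ to $\bar w$. Let $\bar q$ be $\bar p$ followed by the reverse of $\bar b\bar p$. It joins $\bar v$ to $\bar g\bar v$, where $\bar g=\bar b\bar a$.

The ray $\bar q\cdot\bar g\bar q\cdot\bar g^2\bar q\cdots$ is made of translates of $\bar p$ that meet at angles $\tau(b)$ and $\tau(a)$. By Lemma~\ref{qbgi} and induction, it is a geodesic. So $\bar g$ is loxodromic and the ray converges to $\bar g^+$. This ray and its translates by $\bar a$ and $\bar a^2$ make pairwise angles between $4B$ and $10B$ at $\bar v$. By Lemma~\ref{qbgi} again, their ends are three distinct limit points of $\bar N$.
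\end{proof}

\begin{prop}\label{conjugacy}
Let $u,u'\in N$ satisfy $\len u\leq1$ and $\len{u'}\leq1$. If their images are conjugate in $\bar G$, then they are conjugate in $G$.
\end{prop}

\begin{proof}
We may assume that $\bar u=\bar u'$. Choose $x,y\in X$ with $ux\approx x$ and $u'y\approx y$. Conjugate $u'$ by an element of $K$, and translate $y$ accordingly, so that $|x-y|\leq d(x,Ky)+1$. Then $x,y$ is a reduced pair. Otherwise, for some $v$, there would be $r\in R_v$ with $|\angle_v(x,ry)|\leq T_v/2<|\angle_v(x,y)|-T_v/6$, and (P) and \eqref{proj2} would give $|x-ry|<|x-y|-1$.

Suppose that $k=u'u^{-1}\in K$ is not trivial. Take $v$ with $|\angle_v(x,kx)|\geq T_v-15B$, and put $w=u'^{-1}v$, so that $T_w=T_v$. In $X$ we have $kx\approx u'x$ and $y\approx u'y$. Hence
\[\angle_v(x,kx)\approx\angle_v(x,y)+\angle_v(u'y,u'x)=\angle_v(x,y)-\angle_w(x,y).\]
So $v\neq w$, and both angles on the right have absolute value at least $T_v/3-O(1)$. By (P), the segment $[y,x]$ follows each of $\alpha_v$ and $\alpha_w$ for at least this length. The two subsegments start at close points, because $d(y,\alpha_w)\approx d(u'y,\alpha_v)\approx d(y,\alpha_v)$. This contradicts (SC). Therefore $u=u'$.
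\end{proof}

\subsection{Lifting two axes}

A geodesic of $\bar X$ that makes about half a turn at an apex has two natural lifts there, one turning each way. To lift an overlap, we must make these choices consistently with both isometries. Each isometry preserves the angles along the overlap only up to a bounded error. The main point is that these errors do not accumulate.

\begin{prop}\label{twoaxes}
Let $\bar g,\bar h\in\bar N$ be loxodromic, and put $\ell=\max\{\len{\bar g},\len{\bar h}\}$. Suppose that $\Delta(\bar g,\bar h)>D$, where $D-\ell$ is large. Then $\bar g,\bar h$ have preimages $g,h\in N$, loxodromic on $\dot X$, such that
\[\max\{\len g_{\dot X},\len h_{\dot X}\}\leq\ell+O(1)\qquad\text{and}\qquad\Delta_{\dot X}(g,h)\geq D-O(C).\]
\end{prop}

\begin{proof}
Let $M$ be a large universal integer, to be fixed in Step~1. By Lemma~\ref{overlap}(iii), there is a geodesic edge path $\bar\gamma\colon[-M,L+M]\to\bar X$ close to both axes, with $L+2M\approx D$. Call its ends $\bar x=\bar\gamma(-M)$ and $\bar y=\bar\gamma(L+M)$. For $\bar s\in\{\bar g,\bar h\}$, let $\ell_s$ be the integer part of $\len{\bar s}$. After inverting $\bar g$ or $\bar h$ if necessary, \eqref{transl} gives
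\begin{equation}\label{slide}
\bar s\bar\gamma(t)\approx\bar\gamma(t+\ell_s)\qquad\text{for }-M\leq t\leq L+M-\ell_s.
\end{equation}
In particular $|\bar s\bar x-\bar x|\approx\ell_s\approx|\bar s\bar y-\bar y|$. Here and in Step~1, the errors do not depend on $M$.

Let $I$ be the set of integers $t\in(0,L)$ such that $\bar\gamma(t)$ is the image of an apex. For $t\in I$, let
\[\bar\omega(t)=\angle_{\bar\gamma(t)}(\bar\gamma(t-1),\bar\gamma(t+1))\in\R/T_t\Z,\]
where $T_t$ is the number $T_v$ of that apex. Join $t,t'\in I$ by a \emph{link} if $t\leq L-\ell_s$ and $\bar s\bar\gamma(t)=\bar\gamma(t')$ for some $\bar s\in\{\bar g,\bar h\}$. Links are regarded as unoriented edges. The number $T_t$ is constant on each connected component of the resulting graph.

\emph{Step 1: on a component, any two values of $\bar\omega$ are within $6B$ of each other.} For a link as above, \eqref{slide} gives $t'\approx t+\ell_s$. Computing Gromov products, we get
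\begin{equation}\label{products}
\gro{\bar y}{\bar s\bar y}{\bar\gamma(t')}\approx M+L-t',\qquad\gro{\bar x}{\bar s\bar x}{\bar\gamma(t')}\approx M+t.
\end{equation}
Let $t_0,\dots,t_m$ be distinct elements of $I$, each linked to the next, and put $\bar v=\bar\gamma(t_0)$. The links provide elements $\bar f_0=1,\bar f_1,\dots,\bar f_m$ with $\bar f_i\bar\gamma(t_i)=\bar v$, where $\bar f_{i-1}^{-1}\bar f_i$ is the element $\bar s^{\pm1}$ of the $i$-th link. By \eqref{products},
\[\gro{\bar f_{i-1}\bar y}{\bar f_i\bar y}{\bar v}\geq M+L-\max\{t_{i-1},t_i\}-O(1).\]
Since the $t_i$ are distinct, $L-\max\{t_{i-1},t_i\}$ takes each positive integer value at most twice. So the sum in Lemma~\ref{frink} is bounded by a geometric series, independently of $m$:
\[\rho(\bar y,\bar f_m\bar y)\leq O(1)\sum_{j\geq1}2^{-(M+j)/2\bar\delta}=O(1)\,2^{-M/2\bar\delta}.\]
We fix $M$ so that this is less than $1$. Then $\gro{\bar y}{\bar f_m\bar y}{\bar v}>0$. The same argument, with $\min\{t_{i-1},t_i\}$ in place of $L-\max\{t_{i-1},t_i\}$, gives $\gro{\bar x}{\bar f_m\bar x}{\bar v}>0$.

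The geodesics $\bar\gamma$ and $\bar f_m\bar\gamma$ pass through $\bar v$ with angles $\bar\omega(t_0)$ and $\bar\omega(t_m)$. By Lemma~\ref{qbgi}, their forward halves make an angle within $3B$ of $0$, and so do their backward halves. The claim follows by additivity.

\emph{Step 2: lifting the geodesic.} In each component, represent one value of $\bar\omega$ by a real number of absolute value at most $T_t/2$. Represent the other values by real numbers within $6B$ of that one. This gives representatives $\omega(t)\in\R$ such that
\begin{equation}\label{coherent}
|\omega(t)|\leq T_t/2+6B,\qquad\text{and}\qquad|\omega(t)-\omega(t')|\leq12B\ \text{ if $t,t'$ are linked.}
\end{equation}
Lift the restriction of $\bar\gamma$ to $[0,L]$ edge by edge. At an apex $v$, the outgoing edge may be changed by any element of $R_v$. So we can arrange that the lift $\gamma$ has angle exactly $\omega(t)$ at $\gamma(t)$, for every $t\in I$. The path $\gamma$ is a geodesic.

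\emph{Step 3: lifting the isometries.} Fix $\bar s\in\{\bar g,\bar h\}$. Let $p$ and $q$ be the restrictions of $\gamma$ to $[\ell_s,L]$ and $[0,L-\ell_s]$, shortened by one edge at any end that is an apex. By \eqref{slide}, the paths $\bar p$ and $\bar s\bar q$ are opposite sides of a geodesic quadrilateral whose other two sides have length $O(1)$. Lift its boundary, starting with $p$ and using a translate of the reverse of $q$ for the third side. Apply Lemma~\ref{closing} with these two sides rigid. After a translation by an element of $K$, they become $p$ and the reverse of $sq$, for some preimage $s$ of $\bar s$.

If the resulting path is not closed, then some apex $v$ satisfies
\[|\angle_v(p)-\angle_v(sq)|\geq T_v-20B.\]
By Lemma~\ref{bgi}, $\angle_v(p)$ is within $2B$ of $\omega(t')$ if $v=\gamma(t')$ lies on $p$, and within $B$ of $0$ otherwise. Likewise, $\angle_v(sq)$ is within $2B$ of $\omega(t)$ if $v=s\gamma(t)$ lies on $sq$, and within $B$ of $0$ otherwise. If $v$ lies on both sides, then $t$ and $t'$ are linked, and \eqref{coherent} bounds the difference by $16B$. If not, \eqref{coherent} bounds it by $T_v/2+9B$. Both bounds are less than $T_v-20B$. So the path is closed, and in $\dot X$ we have
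\[s\gamma(0)\approx\gamma(\ell_s),\qquad s\gamma(L-\ell_s)\approx\gamma(L).\]

\emph{Step 4: conclusion.} All distances and translation lengths of lifts are now measured in $\dot X$. For $z=\gamma(0)$ and $z=\gamma(L)$, Step~3 gives
\[\len{\bar s}\leq\len s\leq|sz-z|\leq\len{\bar s}+O(1).\]
Since $\bar s$ is loxodromic, Proposition~\ref{trichotomy} gives $\len{\bar s}\geq1/O(C)$. So $\len{s^m}$ is large for some positive integer $m=O(C)$. If $\alpha$ is an axis of $s$, then \eqref{displ} gives
\[m\len s+2d(z,\alpha)\approx|s^mz-z|\leq m\len s+O(m).\]
Hence $\gamma(0)$ and $\gamma(L)$ lie within $O(C)$ of the axes of both lifts $g$ and $h$. Therefore $\Delta_{\dot X}(g,h)\geq L-O(C)\geq D-O(C)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Partial periodic quotients}

\begin{prop}[Induction step]\label{step}
There is a universal $\kappa\geq2$ with the following property. Let $(G,N,X)$ be $(C,\varepsilon,n)$-admissible, with $\varepsilon\leq(\kappa C)^{-2}$ and $n\varepsilon\geq\kappa$. Let $X'$ be the graph $\bar X$ with its metric divided by $\kappa C$. Then $(\bar G,\bar N,X')$ is $(C,\varepsilon,n)$-admissible, and $\len{\bar g}_{X'}\leq\len g/2$ for all $g\in G$.
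\end{prop}

\begin{proof}
We take $\kappa$ large compared with the universal constants of Sections~\ref{sec:cone} and~\ref{sec:sc}, none of which depends on $\kappa$. Then $X'$ is $1$-hyperbolic by Corollary~\ref{lifts}. The group $\bar N$ has no involution by Corollary~\ref{noinv}, and (A1) is Proposition~\ref{nonelem}. By Proposition~\ref{trichotomy}, loxodromic elements of $\bar N$ have translation length at least $1/(\kappa C)$ on $\bar X$, hence at least $\varepsilon$ on $X'$. This is (A2).

For (A3), let $\bar g,\bar h\in\bar N$ satisfy its hypothesis in $X'$. Measured in $\bar X$, this reads $\Delta(\bar g,\bar h)>C\ell+\kappa C$, where $\ell=\max\{\len{\bar g},\len{\bar h}\}$. Proposition~\ref{twoaxes} gives preimages $g,h$ such that
\[\Delta_{\dot X}(g,h)\geq C\max\{\len g_{\dot X},\len h_{\dot X}\}+\kappa C-O(C).\]
As $\kappa$ is large, Lemma~\ref{coneoverlap} shows that $\langle g,h\rangle$ is $n$-cyclic. So is its quotient $\langle\bar g,\bar h\rangle$. The last assertion holds because $\kappa C\geq2$.
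\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C$ and $\varepsilon_0$ from Proposition~\ref{start}, and put $\varepsilon=\min\{\varepsilon_0,(\kappa C)^{-2}\}$. Let $n\geq\kappa/\varepsilon$ be an odd multiple of $e(N,X)$. Iterating Proposition~\ref{step} from $(G_0,N_0,X_0)=(G,N,X)$ yields $(C,\varepsilon,n)$-admissible triples $(G_j,N_j,X_j)$. Now let $K\subset N$ be the union of the kernels of the maps $G\to G_j$. Translation lengths are at least halved at each step. So a non-loxodromic element remains non-loxodromic, and by (A2) every element of $N$ eventually becomes non-loxodromic.

(i) By Corollary~\ref{kernel}(i), a non-trivial non-loxodromic element of $G$ survives every step. Hence it is not in $K$.

(ii) Let $g\in N$, and choose $j$ such that $g$ is not loxodromic in $N_j$. By Proposition~\ref{trichotomy} and descending induction, its image in $N_j$ satisfies $x^n=1$ or has a non-loxodromic preimage in $N$. The same then holds in $N/K$.

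(iv) Suppose that the maps $G_i\to G_{i+1}$ are injective for all $i\geq j$. Apply the proof of (ii) starting from $N_j$. It shows that every element of $N_j$ has finite order or is non-loxodromic, contrary to (A1). So infinitely many steps have a non-trivial kernel, and $K$ is not the normal closure of a finite set.

(iii) Whenever $G_j\to G_{j+1}$ has a non-trivial kernel, $N_j$ contains a loxodromic element of translation length at most $1$. We can therefore choose $j_1<j_2<\cdots$ and $h_1,h_2,\ldots\in N$ such that, in $N_{j_i}$, we have $0<\len{h_i}\leq1$ while $h_1,\dots,h_{i-1}$ are not loxodromic.

Let $u\in N$ be non-loxodromic in $N_{j_i}$, and suppose that $u$ and $h_i$ are conjugate in $G/K$. Then they are conjugate in some $G_j$ with $j\geq j_i$. From stage $j_i$ on, both have translation length at most $1$. By Proposition~\ref{conjugacy} and descending induction, they are conjugate in $G_{j_i}$, which is absurd. So in $G/K$, the element $h_i$ is conjugate neither to one of $h_1,\dots,h_{i-1}$ nor to the image of a non-loxodromic element of $N$. Since $K\subset N$, all its preimages in $G$ lie in $N$, and (iii) follows.
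\end{proof}

\subsection{Examples}

\paragraph{Mapping class groups.} The curve graph of $\Sigma$ is hyperbolic, and its loxodromic mapping classes are the pseudo-Anosov ones \cite{MM}. The action is non-elementary, and it is acylindrical by \cite{Bow08}. Let $N$ be a torsion-free normal subgroup of finite index $d$ in $\MCG(\Sigma)$. Then $e(N,X)=1$, and $N$ contains all $d$-th powers. Theorem~\ref{mcg} follows from Theorem~\ref{main}(a).

\paragraph{Amalgamated products.} In Theorem~\ref{amalgam}, let $N=G$ act on the Bass--Serre tree $X$. Finite subgroups fix a vertex, so $G$ has no involution. The index of $A_0$ in $A_1$ is at least $3$, since a malnormal subgroup of index $2$ would be trivial. Hence the action is non-elementary. By malnormality, paths of length $3$ have trivial pointwise stabilizers. So the action is acylindrical and $e(G,X)=1$. The elliptic elements are those conjugate into $A_1$ or $A_2$, and Theorem~\ref{main}(a) applies.

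\paragraph{Hyperbolic groups.} Let $N=G$ be a non-cyclic torsion-free hyperbolic group acting on a Cayley graph $X$ for a finite generating set. The action is acylindrical and non-elementary, $e(G,X)=1$, and all non-trivial elements are loxodromic. So $G$ has an infinite quotient of exponent $n$ for every sufficiently large odd $n$. This is Ol'shanskii's theorem \cite{Ol91}. For a free group, it is the theorem of Novikov and Adian, without an explicit bound on $n$.

\end{document}
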